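\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ttE}{\mathtt E}
\newcommand{\ttJ}{\mathtt J}
\newcommand{\ttq}{\mathtt q}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
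\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[The order of Fubini-Griffiths-Harris rigidity]{The order of Fubini-Griffiths-Harris rigidity\\ of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A55, 53C24, 53C30, 14M17}

\begin{abstract}
The exact order of projective rigidity of every homogeneously embedded $G/P$ is determined. Outside an explicit list, it equals the length of the osculating sequence. The exact graded order of rigidity is also determined.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}

A homogeneous variety $Z=G/P\subset\bP V$ is \emph{rigid at order $k$} if its $k$-jet characterizes it among subvarieties of $\bP V$ (Definition \ref{D:agree}). Write $\ord(Z)$ for the least such $k$. The classical values are five for the conic (Monge) and three for quadrics of higher dimension (Fubini). Landsberg \cite{L1,L2} showed that two derivatives suffice for $\bP^a\times\bP^b$ with $a,b\ge2$, and for the minimally embedded irreducible compact Hermitian symmetric spaces (CHSS) of rank two other than quadrics. Hwang and Yamaguchi \cite{HY}, using work of Se-ashi \cite{S}, proved that a CHSS with no projective space or quadric as a factor is determined by its fundamental forms. It is therefore rigid at order $\ell$, the length of its osculating sequence.

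Robles \cite{R} and Landsberg and Robles \cite{LR1} proved that adjoint varieties other than the conic are rigid at order three. The paper \cite{LR1} also gives the bounds $d+1$ for $v_d(\bP^n)$ and $2d+1$ for $v_d(Q^n)$ when $n\ge2$, the bound $r+1$ for Segre products of $r$ factors, and the bound five for $E_8/P_1$.

To our knowledge the best general bound is that of Landsberg and Robles \cite{LR2}. Let $\pi$ and $\pi^*$ be the highest weights of $V$ and $V^*$, let $\ttE$ be the grading element of $P$, and put $\ttq=(\pi+\pi^*)(\ttE)$. They prove rigidity at order $\ttq$, and even at graded order $\ttq$. They need $\ttq+1$ in the presence of a quadric factor, and they exclude the factors $A_r/P_\ttJ$ with $1$ or $r$ in $\ttJ$. Doubrov, Machida and Morimoto \cite{DMM} later developed a general rigidity theory for filtered submanifolds with prescribed symbol; its hypothesis is on the symbol and not on a jet.

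\subsection{Rigidity of homogeneous varieties}

Throughout, $Z\ne\bP V$, and $G$ is locally isomorphic to the full automorphism group of $Z$. Fundamental weights $\pi_i$ are numbered as in Bourbaki. Call $Z$ \emph{exceptional} if it is one of the following.
\begin{enumerate}
\item[(E1)] A Veronese variety $v_d(\bP^n)$ with $n,d\ge2$.
\item[(E2)] A quadric $Q^n$ with $n\ge3$, or a Segre variety $\bP^1\times\bP^n$ with $n\ge1$.
\item[(E3)] An adjoint variety of type other than $A$ or $C$, or $F_4/P_4\subset\bP^{25}$.
\item[(E4)] The variety of type $A_r$ with $\pi=d\pi_1+\pi_r$ or its dual ($r\ge2$, $d\ge1$), or of type $C_r$ with $\pi=d\pi_1+\pi_2$ ($r\ge3$, $d\ge0$).
\end{enumerate}
Put $\ell'=\ell+1$ if $Z$ is exceptional, and $\ell'=\ell$ otherwise. A \emph{curve factor} of $Z$ is a factor $v_d(\bP^1)$ of degree $d\ge2$; possibly it is $Z$ itself.

\begin{theorem}\label{T:main}
If $Z$ has no curve factor, then $\ord(Z)=\ell'$. Otherwise $\ord(Z)=\max\{\ell',d+3\}$, where $d$ is the largest degree of a curve factor.
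\end{theorem}

\begin{example*}[Maximal parabolics]
The length $\ell$ is an additive function of $\pi$ (Lemma \ref{L:length}). Its values on fundamental weights are given in Table \ref{t:length}. For instance $\ord(E_8/P_4)=14$, whereas $\ttq=60$.
\end{example*}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{Values of $\ell(\pi_i)$.}\label{t:length}
\begin{tabular}{|c|l||c|l|}
\hline
$A_r$ & $\min\{i,r+1-i\}$ & $E_6$ & $2,2,4,6,4,2$\\
$B_r$ & $2\lceil i/2\rceil$ for $i<r$; \ $\lceil r/2\rceil$ for $i=r$ & $E_7$ & $2,5,6,8,7,4,3$\\
$C_r$ & $i$ & $E_8$ & $4,8,10,14,12,8,6,2$\\
$D_r$ & $2\lceil i/2\rceil$ for $i\le r-2$; \ $\lfloor r/2\rfloor$ otherwise & $F_4$ & $2,6,4,2$\\
 & & $G_2$ & $2,2$\\
\hline
\end{tabular}
\end{table}

\begin{example*}[Flag varieties]
For the minimal embedding of $G/B$ in types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the orders are $4$, $14$, $20$, $35$, $64$. The corresponding values of $\ttq$ are $16$, $110$, $156$, $399$, $1240$. In type $A_r$ with $r\ge3$, which \cite{LR2} excludes, the order is $\lfloor(r+1)^2/4\rfloor$.
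\end{example*}

For a CHSS, order and graded order are the same. For the remaining varieties we remove all the restrictions from the graded theorem of \cite{LR2}, and show that its bound is optimal.

\begin{theorem}\label{T:graded}
If $Z$ is not a CHSS, then the least graded order at which $Z$ is rigid is $\ttq$.
\end{theorem}

The lower bound $\ord(Z)\ge\ell$ comes from a variety lying in a hyperplane. If such varieties are ruled out, fewer derivatives are often enough. Let $h$ be the largest value of $\pi(\theta^\vee)$, where $\theta$ runs over the highest roots of the simple factors of $G$.

\begin{theorem}\label{T:span}
Suppose that $X$ spans $\bP V$ and agrees with $Z$ to order $k\ge h+2$, and that $k\ge d+3$ for each curve factor $v_d(\bP^1)$. Then $X$ lies in a projective translate of $Z$.
\end{theorem}

Thus order four suffices for every fundamental weight of a classical group. We do not determine the optimal order under this additional hypothesis. For minimally embedded irreducible CHSS other than quadrics, Landsberg \cite[Theorem 2.6]{L3} obtains order two.

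\subsection{From jets to Lie algebra cohomology}

As in \cite{S,HY,LR1,DMM}, rigidity is ultimately reduced to Kostant's description of $H^1(\fg_-,\fg^\perp)$. Two further steps are needed. The first is to show that a jet of low order forces $X$ to have the symbol of $Z$. We recover the filtration of the tangent space from the fundamental forms (Section \ref{S:filt}) and produce curves on $X$ with small linear span (Section \ref{S:curves}). A dimension count, in the spirit of \cite[Theorem 2.6]{L3}, then identifies the symbol. The second is to deal with the cohomology of positive degree, which need not vanish. We show that its classes are detected by the jet along certain rational normal curves (Section \ref{S:upper}). Section \ref{S:lower} gives the examples that prove the lower bounds.

\section{Fubini forms and jets}

\subsection{Notation}

Fix a Borel subalgebra $\fb\subset\fp$ and a Cartan subalgebra in it. Write $\pi=\sum_{i\in\ttJ}p_i\pi_i$ with $p_i>0$, and let $o=[v_0]$ be the highest weight line. The grading element satisfies $\alpha_i(\ttE)=1$ for $i\in\ttJ$ and $\alpha_i(\ttE)=0$ otherwise. The \emph{degree} of an eigenvector of $\ad\ttE$ is its eigenvalue, so $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ and $\fp=\fg_0\oplus\fg_+$. Let $G_0$ and $G_-$ be the corresponding connected groups.

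For a root $\beta$ put $|\beta|=\beta(\ttE)$, and let $e_\beta$ and $f_\beta$ be root vectors for $\beta$ and $-\beta$. Let $\Delta_+$ denote the set of roots with $|\beta|>0$. Roots of a simply laced factor count as long. We identify $T=T_oZ=\fg/\fp$ with $\fg_-$.

Our convention on $G$ excludes exactly the factors $C_r/P_1$, $B_r/P_r$ ($r\ge2$) and $G_2/P_1$, which are homogeneous under larger groups \cite{D}. The cone over $Z$ has stabilizer $\hat\fg=\fg\oplus\bC\,\mathrm{Id}$ in $\fgl(V)$. Fix a decomposition of $\fg$-modules $\fgl(V)=\hat\fg\oplus\fg^\perp$.

Let $V_j$ be the eigenspace of $\ttE$ with eigenvalue $\pi(\ttE)-j$, where $0\le j\le\ttq$. Let $D_t$ act on $V_j$ by $t^j$; it preserves $Z$. Choose a $G_0$-stable complement $N$ to $\wh T=\bC v_0\oplus\fg_-v_0$, and use the affine chart $v_0+yv_0+w$ with $y\in\fg_-$ and $w\in N$. A linear coordinate on $V_j$ is given \emph{weight} $j$. In this chart $Z$ is the graph $w=F(y)$ of a polynomial map, whose $V_j$-component is weighted homogeneous of weight $j$.

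\subsection{Agreement}

Let $X\subset\bP V$ be a connected complex submanifold with $\dim X=\dim Z$, for example the general points of a variety. We freely replace $X$ by a nonempty open subset. A \emph{framing} is a holomorphic map $\varphi:X\to\GL(V)$ such that $\varphi(x)o=x$ and $X_x=\varphi(x)^{-1}X$ is tangent to $Z$ at $o$. Near $o$, the manifold $X_x$ is a graph
\[
 w=F(y)+\nu(x;y).
\]
Up to constant factors, the Taylor coefficients of this graph are the coefficients of the Fubini forms of $X$ in the frame $\varphi(x)$ \cite[\S3.1]{LR1}. The definitions of \cite{LR2} therefore read as follows.

\begin{definition}\label{D:agree}
$X$ \emph{agrees with $Z$ to order $k$} if it has a framing with $\nu=O(|y|^{k+1})$. It agrees \emph{to graded order $k$} if it has a framing in which every monomial of $\nu$ has weight greater than $k$. The variety $Z$ is \emph{rigid} at a given (graded) order if agreement to that (graded) order implies that $X$ lies in a projective translate of $Z$.
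\end{definition}

In the graded case we compare all coefficients of weight at most $k$, including those that vanish on $Z$. For agreement to order $k$ it is enough to find a suitable frame at each point, because the orbit map of a jet is a submersion.

Write $\nu=\sum\nu_s$, where the $V_j$-component of $\nu_s$ has weight $j+s$. We say that $\nu_s$ has degree $s$. Then $D_t^{-1}X_x$ is the graph of $F+\sum t^s\nu_s$. The framing has \emph{deviation at least $s$} if $\nu_j=0$ for all $j<s$.

\subsection{The Maurer-Cartan form}

Let $A\in\fgl(V)$ and let $w=\Phi(y)$ be a graph. Write $A(v_0+yv_0+\Phi(y))=av_0+bv_0+c$ with $a\in\bC$, $b\in\fg_-$, $c\in N$. The flow of $A$ moves the graph with velocity
\begin{equation}\label{E:sigma}
 \sigma_\Phi(A)=c-a\Phi-d\Phi(b-ay).
\end{equation}
For $\Phi=F$ this is a global section $\sigma(A)$ of the normal bundle $\cN$ of $Z$. The map $\sigma$ is $G$-equivariant and has kernel $\hat\fg$. An element $\xi\in\fg_-$ acts on local sections of $\cN$ by $\xi\cdot\nu=\frac{d}{dt}\big|_{0}\sigma_{F+t\nu}(\xi)$. The stabilizer of the $(k-1)$-jet of $Z$ at $o$ has Lie algebra
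\[
 \fs_k=\{A\in\fgl(V)\ |\ Av_0\in\bC v_0,\ \sigma(A)=O(|y|^k)\}\supset\fp .
\]
For $k\ge2$ its isotropy representation $\rho:\fs_k\to\fgl(T)$ is given by $[A,\xi]v_0\equiv(\rho(A)\xi)v_0$ modulo $v_0$.

Given a framing, put $\omega=\varphi^{-1}d\varphi$. For $\xi\in\fg_-$ let $\Xi_\xi$ be the vector field on $X$ such that $\omega(\Xi_\xi)=\xi+A_\xi$ with $A_\xi v_0\in\bC v_0$. Differentiating $X_x=\varphi(x)^{-1}X$ with respect to $x$ gives
\begin{equation}\label{E:var}
 \Xi_\xi\,\nu=-\sigma_{F+\nu}(\xi+A_\xi).
\end{equation}
Suppose that $\nu=\tau+O(|y|^{k+2})$, where $\tau$ is a form of degree $k+1$ in $y$ and $k\ge2$. Then \eqref{E:sigma} and \eqref{E:var} give
\begin{equation}\label{E:codazzi}
 \sigma(A_\xi)=\partial_\xi\tau+O(|y|^{k+1}),\qquad\text{so}\qquad A_\xi\in\fs_k .
\end{equation}
Applying the Maurer-Cartan equation to $v_0$, we obtain
\begin{equation}\label{E:bracket}
 [\Xi_\xi,\Xi_{\xi'}]=\Xi_\zeta,\qquad \zeta=[\xi,\xi']+\rho(A_\xi)\xi'-\rho(A_{\xi'})\xi .
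\end{equation}

\subsection{The osculating sequence}

The $n$-th osculating space of $Z$ at $o$ is $\wh T^{(n)}=U_n(\fg_-)v_0$, and the $n$-th fundamental form is the natural map $\Sym^nT\to\wh T^{(n)}/\wh T^{(n-1)}$ \cite{LM}. Let $I_n$ be its kernel. The length $\ell$ is the least $n$ with $\wh T^{(n)}=V$. It was studied as the PBW degree of $V$ in \cite{CF,BBDF}; we include a short derivation of its value.

Let $\cB$ be Kostant's cascade of strongly orthogonal roots. It consists of the highest roots of the simple factors, together with the cascade of the subsystem orthogonal to them. Let $w_*\in V^*$ be the coordinate dual to the lowest weight vector.

\begin{lemma}\label{L:length}
We have $\ell=\sum_{\beta\in\cB}\pi(\beta^\vee)$ and $\ttq=\sum_{\beta\in\cB}\pi(\beta^\vee)|\beta|$. The function $w_*|_Z$ vanishes to order exactly $\ell$ at $o$.
\end{lemma}

\begin{proof}
The linear forms vanishing on $Z$ to a given order at $o$ form a $B$-module, which contains $w_*$ if it is nonzero. So $w_*$ has order $\ell$. By \cite[Proposition 1.10 and Theorem 2.8]{K2}, the longest Weyl group element is $\prod_\cB s_\beta$, and $\xi=\sum_\cB f_\beta$ lies in the open $B$-orbit of $\fg/\fb$. The first fact gives the formula for $\ttq$, and shows that $w_*(\exp(t\xi)v_0)$ is a nonzero multiple of $t^{\sum\pi(\beta^\vee)}$. The leading form of $w_*$ is a $B$-semi-invariant, so it does not vanish at $\xi$. The formula for $\ell$ follows.
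\end{proof}

Summing the coroots of $\cB$ gives Table \ref{t:length}. From the table, the varieties with $\ell=2$ that are not CHSS are those in (E3), the adjoint varieties of $A_r$ with $r\ge2$, and $C_r/P_2$ with $r\ge3$. All are exceptional. Also, $\ell\ge p_i+2$ for every $i\in\ttJ$ except in these cases:
\begin{equation}\label{E:short}
\begin{gathered}
 Z=v_d(\bP^n);\qquad Z=v_d(\bP^n)\times\bP^b;\qquad \pi\text{ is fundamental and }\ell=2;\\
 \pi=d\pi_1+\pi_r\text{ or its dual, in type }A_r .
\end{gathered}
\end{equation}

\section{Rational normal curves}\label{S:curves}

Fix $i\in\ttJ$, and put $m=p_i$ and $f_i=f_{\alpha_i}$. The orbit $C$ of $o$ under the subgroup $\SL_2$ attached to $\alpha_i$ is a rational normal curve of degree $m$. It spans $\bP S$, where $S=\langle v_0,f_iv_0,\dots,f_i^mv_0\rangle$. Comparing weights, $S\cap\wh T=\langle v_0,f_iv_0\rangle$. Consider the $\SL_2$-equivariant quotients $R_1,R_2,R_3$ of $V\otimes\cO_C(m)$ whose fibres at $z\in C$ are, up to the twist,
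\[
 V/\fg S,\qquad V/(\wh T_zZ+S),\qquad V/\wh T_zZ .
\]
Here $\cO_C(1)$ is the line bundle of degree one. Thus $R_3=\cN|_C$, and $R_1$ and $R_2$ are quotients of $R_3$.

\begin{lemma}\label{L:split}
The line bundle summands of $N_{C/Z}$ have degree at most $1$. Those of $R_j$ have degree at most $m+j-1$. In particular, a section of $R_j$ vanishing to order $m+j$ at $o$ is zero.
\end{lemma}

\begin{proof}
Let $Y$ be the fibre through $o$ of $Z\to Z'=G/P_{\ttJ\setminus\{i\}}$. It is homogeneous of Picard number one, $\cO_Z(1)$ restricts to $\cO_Y(m)$, and $C$ is a line in the minimal embedding $Y\subset\bP^M$. There is an exact sequence
\[
 0\to T_o^*Z'\otimes\cO_C\to N^*_{C/Z}\to N^*_{C/Y}\to0,
\]
and $N_{C/Y}\subset\cO_C(1)^{M-1}$. This proves the first assertion.

We claim that $(V/S)^*\to H^0(N^*_{C/Z}(m))$ is onto. Multiply sections of the very ample bundle of weight $\pi-m\pi_i$ on $Z'$ that vanish at the base point by sections of the bundle of weight $m\pi_i$. These products span $T_o^*Z'\otimes H^0(\cO_C(m))$. Next, $Y$ is cut out by quadrics \cite{Li}, so $N^*_{Y/\bP^M}(2)$ is globally generated and $H^1(C,N^*_{Y/\bP^M}(1)|_C)=0$. Hence the linear forms on $\bP^M$ vanishing on $C$ map onto $H^0(N^*_{C/Y}(1))$. As $N^*_{C/Y}(1)$ is globally generated, their products with forms of degree $m-1$ span $H^0(N^*_{C/Y}(m))$. Finally, $V^*\to H^0(Y,\cO_Y(m))$ is onto because the target is irreducible. The claim follows.

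The claim and the sequence
\begin{equation}\label{E:R2}
 0\to N_{C/Z}\to(V/S)\otimes\cO_C(m)\to R_2\to0
\end{equation}
give $H^1(R_2^*(m))=0$, which is the bound for $R_2$. The bundle $R_3$ is an extension of $R_2$ by $N_{C/\bP S}=\cO_C(m+2)^{m-1}$, and $R_1$ is a sum of copies of $\cO_C(m)$.
\end{proof}

\begin{lemma}\label{L:span}
Let $k\ge m+2$ and $A\in\fs_k$. If $P=B$, then $\rho(A)f_i\in\bC f_i$. In general, if $\rho(A)f_i\in\fg_{-1}$, then $(A-A')S\subset S$ for some $A'\in\fg_0$.
\end{lemma}

\begin{proof}
The map $z\mapsto Az \bmod S$ is a section $\bar A$ of $(V/S)\otimes\cO_C(m)$. Its image in $R_2$ vanishes to order $k$, so is zero. By \eqref{E:R2}, $\bar A$ is a section of $N_{C/Z}$. It vanishes at $o$, and its derivative there is $\rho(A)f_i$ modulo $f_i$.

The decomposition of $\fg$ into $\alpha_i$-strings induces a direct sum decomposition of $TZ|_C$. A string contained in $\fg_-$ gives a trivial summand of $N_{C/Z}$, in which $\bar A$ has no component. So $\rho(A)f_i$ involves no $f_\delta$ whose string lies in $\fg_-$. If $P=B$, only $f_i$ remains.

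If $|\delta|=1$, $\delta\ne\alpha_i$, and the string of $f_\delta$ leaves $\fg_-$, then $\delta-\alpha_i$ is a root of $\fg_0$. So if $\rho(A)f_i\in\fg_{-1}$, then $\rho(A)f_i=[A',f_i]$ for some $A'\in\fg_0$. The section $\bar A-\bar A'$ of $N_{C/Z}$ vanishes to order two at $o$, and so is zero by Lemma \ref{L:split}.
\end{proof}

\section{The filtration of the tangent space}\label{S:filt}

\subsection{Long roots}

Fix $k\ge3$. Call a long root $\beta\in\Delta_+$ \emph{visible} if $\pi(\beta^\vee)\le k-2$. Write $\bar x$ for the class of $x\in\fg$ in $T$. If $\beta$ is long, then $\fp\cdot\bar f_\beta\subset T$ is spanned by $f_\beta$ and by certain $f_\delta$ with
\begin{equation}\label{E:tangent}
 \delta(\beta^\vee)=1\qquad\text{and}\qquad|\delta|\le|\beta| .
\end{equation}

\begin{lemma}\label{L:test}
If $\beta$ is visible, $A\in\rho(\fs_k)$ and $x\in\Ad(P)f_\beta$, then $A\bar x\in\fp\cdot\bar x$.
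\end{lemma}

\begin{proof}
As $\fs_k$ is $P$-stable, we may take $x=f_\beta$. Put $n=\pi(\beta^\vee)$. Since $n+1\le k-1$, the derivation $A$ preserves $I_{n+1}$. This space contains $f_\beta^{n+1}$, so it contains $f_\beta^n\cdot Af_\beta$. By weights, it suffices to show that $f_\gamma f_\beta^nv_0\notin\wh T^{(n)}$ when $\gamma\in\Delta_+$ and $f_\gamma\notin\fp\cdot\bar f_\beta$.

Put $c=\gamma(\beta^\vee)\in\{-1,0,1\}$. Then $s_\beta\gamma=\gamma-c\beta\in\Delta_+$; for $c=1$ this is because otherwise $\beta-\gamma$ would be a root of $\fp$. The vector $v'=f_\beta^nv_0$ is extremal of weight $s_\beta\pi$, and $(s_\beta\pi,\gamma)>0$. Hence $f_\gamma v'\ne0$.

Every root other than $\beta$ takes a value at most $1$ on $\beta^\vee$. So if $c\ge0$, then $n\beta+\gamma$ is not a sum of at most $n$ roots, and we are done. If $c=-1$, the only such expression is $(n-1)\beta+(\beta+\gamma)$. We must then show that $f_\gamma v'$ is not a multiple of $f_{\beta+\gamma}f_\beta^{n-1}v_0$. After applying $s_\beta$, this amounts to ruling out a relation $f_\gamma f_\beta v_0=\lambda[f_\beta,f_\gamma]v_0$. Normalize $[e_\beta,f_\beta]=\beta^\vee$ and $[e_\gamma,f_\gamma]=\gamma^\vee$, and note that $\beta-\gamma$ is not a root. Applying $e_\beta$ to the relation gives $\lambda=n>0$. Applying $e_\gamma$ gives $\pi(\gamma^\vee)-\beta(\gamma^\vee)=\lambda\,\beta(\gamma^\vee)$. This is impossible because $\beta(\gamma^\vee)<0$.
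\end{proof}

Consider the following condition.
\begin{itemize}
\item[$(\mathrm V_k)$] If a long root $\beta\in\Delta_+$ is not visible, then $|\beta|$ is maximal among all roots of $\fg$. If moreover the simple factor containing $\beta$ is not simply laced, then that factor is not of type $C_r$ (including $B_2=C_2$), and $\beta$ is its only root of that degree.
\end{itemize}

\begin{lemma}\label{L:visible}
Suppose that $Z$ is not a CHSS and $k\ge\ell'$. Then $(\mathrm V_k)$ holds, unless $\fg$ has type $C_2$, $\pi=d\pi_1+\pi_2$ and $k=d+2$.
\end{lemma}

\begin{proof}
Let $\theta$ be the highest root of a simple factor $\fg'$ with $\pi(\theta^\vee)=h$. Every long root has $\pi(\beta^\vee)\le h$, with strict inequality if $\beta$ belongs to $\fg'$ and $|\beta|<|\theta|$. So we may assume $k\le h+1$. By Lemma \ref{L:length}, $\ell\ge h$.

Suppose $\ell=h$. Then $\fg=\fg'$ and $\pi$ is orthogonal to $\cB\setminus\{\theta\}$. So either $\pi=a\pi_1+b\pi_r$ in type $A_r$ with $a,b\ge1$, or $\pi=d\theta$ in a type other than $A$ or $C$. In both cases $\theta$ is the only root of maximal degree. The other long roots have $\pi(\beta^\vee)\le\max\{a,b\}$, respectively $\pi(\beta^\vee)\le d$, and this is at most $\ell'-2$.

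Suppose $\ell=h+1=k$. Then $Z$ is not exceptional, so $\ell\ge3$. The long roots of $\fg'$ of degree less than $|\theta|$ are visible. If $\fg\ne\fg'$, then $Z=Z_1\times\bP^b$ with $Z_1$ as in the previous paragraph, and $(\mathrm V_k)$ holds. It also holds if $\fg=\fg'$ is simply laced.

In types $B_r$, $C_r$, $F_4$, $G_2$ the coefficients of $\theta^\vee$ are $(1,2,\dots,2,1)$, $(1,\dots,1)$, $(2,3,2,1)$, $(1,2)$. Comparison with Table \ref{t:length} leaves two possibilities. The first is $\pi=d\pi_1+\pi_2$ in type $C_r$, and then $r=2$ since $Z$ is not exceptional. The second is $\pi=d\theta+\pi_j$ with $\ell(\pi_j)=2$, in type $B_r$ ($r\ge3$), $F_4$ or $G_2$. Then $d\ge1$ because $\ell\ge3$, so $\theta$ is the only root of maximal degree.
\end{proof}

\subsection{The isotropy representation}

\begin{proposition}\label{P:filt}
If $(\mathrm V_k)$ holds, then $\rho(\fs_k)$ contains no nonzero element of negative degree.
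\end{proposition}

\begin{proof}
The space $\rho(\fs_k)$ is spanned by weight vectors. Let $A$ be one of negative degree. It kills $f_\beta$ for every long $\beta\in\Delta_+$: this follows from Lemma \ref{L:test} and \eqref{E:tangent} if $\beta$ is visible, and from maximality of $|\beta|$ otherwise. This settles the simply laced case. Suppose that $Af_\gamma=cf_\delta$ with $c\ne0$, so that $\gamma$ is short and $|\delta|>|\gamma|$. We derive a contradiction according to the type of the factor containing $\gamma$.

\smallskip\noindent\emph{Type $G_2$.}
For $G_2/P_2$, the vector $f_\gamma$ lies in the span of $\Ad(G_0)f_{\alpha_2}$, which $A$ kills by Lemma \ref{L:test}. For $G_2/B$, the root $\beta=3\alpha_1+\alpha_2$ is visible. After rescaling root vectors,
\[
 x_t=\exp(t\ad e_{\alpha_1})f_\beta=f_\beta+tf_{2\alpha_1+\alpha_2}+t^2f_{\alpha_1+\alpha_2}+t^3f_{\alpha_2}.
\]
The orbit $P\cdot\bar f_\beta$ contains $x_t+sf_{\alpha_1}$, and its tangent space there is $\Pi_t=\langle x_t,\dot x_t,f_{\alpha_1}\rangle$. So $Af_{\alpha_1}$ and $tAf_{2\alpha_1+\alpha_2}+t^2Af_{\alpha_1+\alpha_2}$ lie in $\Pi_t$. Neither involves $f_{\alpha_1}$, and each involves at most two root vectors. For $t\ne0$, a nonzero element of $\langle x_t,\dot x_t\rangle$ involves at least three. Hence $A$ kills all three short root vectors, a contradiction.

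\smallskip
In types $B$, $C$, $F_4$, let $\Sigma$ be the set of positive short roots $\e$ such that $\e\perp\gamma$ and $\gamma+\e$ is a root. It is nonempty, and it has at least two elements unless the type is $C_r$.

\smallskip\noindent\emph{Step 1. Let $\e\in\Sigma$, and suppose that $\beta=\gamma+\e$ is visible. Then:
\begin{enumerate}
\item[(a)] $\delta(\beta^\vee)>0$ and $|\delta|\le|\beta|$.
\item[(b)] Let $\zeta=\e$, or let $\zeta=\gamma$ provided $Af_\e=0$. If $\delta\ne\beta$, then $\delta-\zeta\notin\Delta_+$. If $\delta=\beta$, then $\beta-2\zeta\notin\Delta_+$.
\end{enumerate}}
Put $x=\exp(s\ad e_\gamma)\exp(t\ad e_\e)f_\beta$. Modulo $\fp$ and long root vectors, $x$ is a sum of nonzero multiples of $tf_\gamma$ and $sf_\e$. If $s=0$ or $Af_\e=0$, then $A\bar x$ is a nonzero multiple of $tf_\delta$, and Lemma \ref{L:test} gives
\[
 \exp(-t\ad e_\e)\exp(-s\ad e_\gamma)\bar f_\delta\in\fp\cdot\bar f_\beta .
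\]
Expand in $s$ and $t$, and use \eqref{E:tangent} and $\zeta(\beta^\vee)=1$.

\smallskip\noindent\emph{Step 2. We have $\delta=\gamma+\e$, where $\e$ has minimal degree in $\Sigma$ and $|\e|=|\gamma|$.}

Choose $\e\in\Sigma$ of minimal degree. Then $\beta=\gamma+\e$ is visible by $(\mathrm V_k)$. Indeed, an invisible root would be the unique root of maximal degree in its factor, while any other $\e'\in\Sigma$ has $|\gamma+\e'|\ge|\beta|$. Since $2\beta^\vee=\gamma^\vee+\e^\vee$, part (a) shows that either $\delta=\beta$, or $(\delta(\gamma^\vee),\delta(\e^\vee))$ is one of $(1,1)$, $(0,2)$, $(2,0)$. Note that $Af_\e=0$ unless $\delta+\e-\gamma$ is a root. In particular $Af_\e=0$ if $\delta(\e^\vee)>0$.

In the case $(1,1)$ we have $\delta-\gamma\in\Delta_+$, contrary to (b). In the case $(0,2)$ the same argument excludes $\delta=\e$. So $\delta=\e+\kappa$ is long, with $\kappa$ a short root orthogonal to $\e$ and $\gamma$. By (b), $|\kappa|\le0$. Since $\delta-\beta=\kappa-\gamma$ is a root, one of $\pm\kappa$ lies in $\Sigma$. Minimality gives $|\kappa|\le-|\e|$, so $|\delta|\le0$, which is false.

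In the case $(2,0)$ we have $\delta=\gamma+\kappa$ with $\kappa\in\Sigma$, and $|\kappa|\le|\e|$ by (a). We may then replace $\e$ by $\kappa$. So we may assume $\delta=\beta$. Now (b), applied to both values of $\zeta$, gives $\pm(\gamma-\e)\notin\Delta_+$. This completes Step 2.

The weight of $A$ is therefore $-\e$. Step 2 applies to every short root, so
\begin{equation}\label{E:only}
 Af_\kappa\ne0\quad\text{only if}\quad\kappa\text{ is short},\ \ \kappa\perp\e,\ \ |\kappa|=|\e| .
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
In types $B_r$ and $F_4$, let $\kappa$ be a positive short root orthogonal to $\gamma$ and $\e$. Then $\kappa\in\Sigma$, and $\gamma+\kappa$ is visible because it has the same degree as $\e+\kappa$. If $|\kappa|>|\e|$, then $Af_\kappa=0$ by \eqref{E:only}. Part (b), with $\kappa$ in place of $\e$, then gives $\delta-\gamma=\e\notin\Delta_+$, which is false. So $|\kappa|=|\e|$. In type $B_r$ with $r\ge2$, all positive short roots now have the same degree. The factor is then $B_r/P_r$, which we have excluded.

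In the remaining types there is a Levi subsystem of type $C_3$, with long roots $\pm2\epsilon_j$, such that
\[
 \gamma=\epsilon_1+\epsilon_2,\qquad\e=\epsilon_1-\epsilon_2,\qquad|\epsilon_2|=0,\qquad|\epsilon_3|>0,
\]
and such that $2\epsilon_1$ and $2\epsilon_3$ are visible. In type $C_r$, $r\ge3$, this holds because the factor is not $C_r/P_1$, so at least two long roots have positive degree. In type $F_4$, take $2\epsilon_3$ to be the sum of the two positive short roots orthogonal to $\gamma$ and $\e$; it has the same degree as $\delta=2\epsilon_1$.

Identify $\mathfrak{sp}_6$ with $\Sym^2\bC^6$, and let $z_j\in\bC^6$ have weight $-\epsilon_j$. The element $x=(z_1+z_2+z_3)^2$ is $P$-conjugate to $z_1^2$ if $|\epsilon_1|\ge|\epsilon_3|$, and to $z_3^2$ otherwise. By \eqref{E:only}, $A\bar x$ is a nonzero multiple of $z_1^2$. Apply Lemma \ref{L:test} and project to $\mathfrak{sp}_6$. This gives $z_1^2\equiv(z_1+z_2+z_3)z$ modulo $\fp$, for some $z\in\bC^6$. The coefficients of $z_3^2$ and $z_1z_3$ force $z$ to involve neither $z_3$ nor $z_1$. The coefficient of $z_1^2$ then gives a contradiction.
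\end{proof}

\section{Proof of the upper bounds}\label{S:upper}

\subsection{The symbol of $X$}

\begin{proposition}\label{P:symbol}
Suppose that $X$ spans $\bP V$ and agrees with $Z$ to order $k$, where $k\ge p_i+2$ for all $i\in\ttJ$. Assume either that $(\mathrm V_k)$ holds, or that $\fg$ has type $C_2$, $\pi=d\pi_1+\pi_2$ and $k=d+2$. Then $X$ has a framing of deviation at least $1$.
\end{proposition}

\begin{proof}
Start with a framing $\varphi$ that realizes the agreement, and put $v(x)=\varphi(x)v_0$. Give $\Xi_\xi$ weight $j$ when $\xi\in\fg_{-j}$.

\smallskip\noindent\emph{Step 1. For homogeneous $\xi,\xi'$, we have $[\Xi_\xi,\Xi_{\xi'}]\equiv\Xi_{[\xi,\xi']}$ modulo fields of lower weight.}

Under $(\mathrm V_k)$ this follows from \eqref{E:codazzi}, \eqref{E:bracket} and Proposition \ref{P:filt}.

In the $C_2$ case let $\xi_1,\dots,\xi_4$ be $f_{\alpha_1},f_{\alpha_2},f_{\alpha_1+\alpha_2},f_\theta$. The dual coordinates $y_1,\dots,y_4$ have weights $1,1,2,3$. Let $M^a$ be the matrix of $\rho(A_{\xi_a})$. By Lemma \ref{L:span}, each $M^a$ preserves the lines $\bC\xi_1$ and $\bC\xi_2$. In view of \eqref{E:bracket}, it remains only to show that $M^1_{43}=M^2_{43}=0$.

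After rescaling, $P\cdot\bar f_\theta$ is dense in the quadric $Q=y_3^2-y_2y_4=0$. Since $f_\theta^k\in I_k$, the leading form of any linear form vanishing to order $k$ on $Z$ is divisible by $Q$. For the same reason, the second fundamental form of $G/P_2$ is $Q$. Taking a product of sections, we find $\lambda\in V^*$ with leading form $y_1^dQ$.

Apply $\lambda$ to \eqref{E:codazzi}. As $A_{\xi_a}$ preserves $\wh T^{(k-1)}$, the form $\lambda\circ A_{\xi_a}$ vanishes to order at least $k$ on $Z$. So \eqref{E:sigma} gives
\[
 \partial_a\lambda(\tau)\equiv-y_1^d\,dQ(M^ay)\pmod Q .
\]
For $b=1,2,3$, the monomial $y_1^dy_2y_b$ occurs in no multiple of $Q$. Its coefficient in $\partial_a\lambda(\tau)$ is therefore $M^a_{4b}$; here we use $M^a_{32}=0$. For $b=1,2$ we have $M^3_{4b}=0$, so $y_1^dy_2y_by_3$ does not occur in $\lambda(\tau)$. Differentiating with respect to $y_b$ gives $M^b_{43}=0$.

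\smallskip\noindent\emph{Step 2. The graded module.}
Let $V^j(x)\subset V$ be spanned by the derivatives $\Xi_{\xi_1}\cdots\Xi_{\xi_n}v(x)$ of total weight at most $j$. After shrinking $X$, these spaces form subbundles. They exhaust $V$ because $X$ spans $\bP V$. By Step 1, the associated graded space $\gr V(x)$ is a $\fg_-$-module, generated by the class $[v]$.

Let $i\in\ttJ$ and $\xi\in\Ad(G_0)f_i$, and use the notation of Section \ref{S:curves}. We claim that $\xi^{m+1}[v]=0$. By Lemma \ref{L:span}, together with Proposition \ref{P:filt} when $P\ne B$, there is a linear map $A\mapsto A'$ from $\fs_k$ to $\fg_0$ with $(A-A')S\subset S$. On $X\times G_0$ solve
\[
 \dot x=\Xi_{\xi(t)},\qquad g^{-1}\dot g=-\big(\Ad(g^{-1})A_{\xi(t)}\big)',\qquad\text{where }\xi(t)=\Ad(g(t))f_i,
\]
starting at the given point with $\xi(0)=\xi$. Put $\psi(t)=\varphi(x(t))g(t)$. Then $\psi^{-1}\dot\psi$ has the form $f_i+A-A'$, which preserves $S$. So $\psi(t)S$ is a fixed subspace of dimension $m+1$, and it contains $v(x(t))$. The derivatives of $v(x(t))$ of orders $0,\dots,m+1$ at $t=0$ are therefore dependent. The $j$-th derivative lies in $V^j(x)$ and has class $\xi^j[v]$. Hence $\xi^j[v]=0$ for some $j\le m+1$, which proves the claim.

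The kernel of the map from the generalized Verma module $U(\fg_-)$ onto $V$ is generated over $\fg$ by the singular vectors $f_i^{p_i+1}$, $i\in\ttJ$. As a left ideal it is therefore generated by the elements $\xi^{p_i+1}$ with $\xi\in\Ad(G_0)f_i$. So $\gr V(x)$ is a quotient of $V$. The dimensions are equal, and hence $V\cong\gr V(x)$ as graded $\fg_-$-modules.

\smallskip\noindent\emph{Step 3. The framing.}
Choose monomials $u$ in the root vectors of $\fg_-$, including $1$ and the root vectors themselves, such that the vectors $uv_0$ form a basis of $V$. Define a framing by $\varphi'(x)(uv_0)=u(\Xi)v(x)$. By Step 2, any monomial $u$ of weight $j$ satisfies
\[
 \varphi'(x)^{-1}u(\Xi)v(x)\equiv uv_0\pmod{V_0\oplus\dots\oplus V_{j-1}} .
\]
Let $x(\zeta)$ be the image of $x$ under the time one flow of $\Xi_\zeta$. Taylor's formula gives
\[
 D_t^{-1}\varphi'(x)^{-1}v\big(x(D_t\zeta D_t^{-1})\big)=\exp(\zeta)v_0+O(t).
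\]
So $D_t^{-1}\varphi'(x)^{-1}X$ is the graph of $F+O(t)$, as required.
\end{proof}

\subsection{Lie algebra cohomology}

We use Kostant's theorem \cite{K1} in the following form. Let $U$ be a finite dimensional $\fg$-module. A $G_0$-lowest weight vector of $H^1(\fg_-,U)$ is represented by a cocycle $c$ with $c(f_i)=n_iu_0$ that vanishes on the other root vectors. Here $i\in\ttJ$, the element $n_i\in\SL_2$ represents the reflection in $\alpha_i$, and $u_0$ is a $\fg$-lowest weight vector of $U$. If $u_0$ has weight $-\mu$, then the class has degree $1-\mu(\ttE)+\mu(\alpha_i^\vee)$.

\begin{proposition}\label{P:rigid}
Suppose either that $X$ agrees with $Z$ to order $k$ and has a framing of deviation at least $1$, or that $X$ agrees with $Z$ to graded order $k\ge\ttq$. Suppose that each $i\in\ttJ$ satisfies one of the following conditions.
\begin{enumerate}
\item $k\ge p_i+1$, $Z$ is $v_d(\bP^n)$ or $v_d(\bP^n)\times\bP^b$ with $n\ge2$, and $\alpha_i$ belongs to the first factor.
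\item $k\ge p_i+2$, and $\alpha_i$ does not belong to a curve factor.
\item $k\ge p_i+3$.
\end{enumerate}
Then $X$ lies in a projective translate of $Z$.
\end{proposition}

\begin{proof}
In the graded case, the framing that realizes the agreement has deviation at least $1$, since $k\ge\ttq$. In both cases we show that a deviation at least $s\ge1$ can be improved to $s+1$.

\smallskip\noindent\emph{Step 1. The leading term $\nu_s=\nu_s(x;\cdot)$ has two properties:
\begin{enumerate}
\item[(i)] $\fg_-\cdot\nu_s\subset\sigma(\fgl(V))$;
\item[(ii)] for some $A\in\fgl(V)$, all monomials of $\nu_s-\sigma(A)$ have weight greater than $k$.
\end{enumerate}}
Let $\xi\in\fg_{-e}$, and let $\omega_j$ be the component of degree $j$ of $\omega(\Xi_\xi)$. Conjugating \eqref{E:var} by $D_t$ gives
\[
 \sigma_{F+t^s\nu_s+\cdots}\Big(\sum_j t^j\omega_j\Big)=O(t^s).
\]
The lowest nonzero $\omega_j$ has $j\le-e$ and is killed by $\sigma$. So it lies in $\fg_-$, and evaluation on $v_0$ shows that it is $\xi$. The coefficient of $t^{s-e}$ now gives $\xi\cdot\nu_s=-\sigma(\omega_{s-e})$. This is (i).

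For (ii), in the ungraded case let $\Gamma\subset\GL(V)$ be the stabilizer of $\bC v_0\subset\wh T$. It acts algebraically on the $k$-jets of graphs tangent to $Z$ at $o$. In the graded case let $\Gamma$ be the subgroup that also preserves each $V_0\oplus\dots\oplus V_j$. On graphs of deviation at least $0$, this subgroup induces changes of the coordinates $y$ that preserve the weighted order of functions. So it acts algebraically on the truncations of these graphs at weight $k$.

In either case $D_t\in\Gamma$, and our framings differ by elements of $\Gamma$ from one that realizes the agreement. So the truncation of $F+t^s\nu_s+O(t^{s+1})$ lies in the $\Gamma$-orbit of the truncation of $F$ for all small $t$. Orbits are smooth and locally closed, so the truncation of $\nu_s$ is tangent to this orbit. This gives (ii), because the weight of a monomial is at least its ordinary degree.

\smallskip\noindent\emph{Step 2. A polynomial section of $\cN$ of degree $s\ge1$ with properties {\rm(i)} and {\rm(ii)} lies in $\sigma(\fgl(V)_s)$.}

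These sections form a $G_0$-module $\mathcal S$, which contains $\sigma(\fgl(V)_s)$. For $\nu\in\mathcal S$, the equation $\xi\cdot\nu=\sigma(c(\xi))$ defines a cocycle $c:\fg_-\to\fg^\perp$ of degree $s$. A $G_-$-invariant section of positive degree is zero, because the fibre $\cN_o$ has only negative degrees. Hence $\mathcal S/\sigma(\fgl(V)_s)$ embeds in $H^1(\fg_-,\fg^\perp)$.

If this quotient is nonzero, then Kostant's theorem gives $\nu\in\mathcal S$, $i\in\ttJ$, and a lowest weight vector $u_0\in\fg^\perp$ of weight $-\mu$ such that
\[
 f_i\cdot\nu=\sigma(u),\qquad u=n_iu_0,\qquad e_{\alpha_i}\cdot u=0 .
\]
The section $\sigma(u_0)$ is nonzero and $G_-$-invariant. It therefore does not vanish at $o$; that is, $u_0v_0\notin\wh T$.

Let $(j)$ be the condition satisfied by $i$, so that $k\ge m+j$ with $m=p_i$. Restrict sections of $\cN$ to the curve $C$ and project them to $R_j$. Along $C$ we have $y=tf_i$, which has weight one. By (ii), $\nu-\sigma(A)$ vanishes to order $k+1$ at $o$ along $C$. So its derivative $\sigma(u)-f_i\cdot\sigma(A)$ vanishes to order $k$. This derivative is a global section, so it is zero in $R_j$ by Lemma \ref{L:split}.

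Thus, in the finite dimensional $\fsl_2$-module $H^0(C,R_j)$, the vector $\sigma(u)$ lies both in the image of $f_i$ and in the kernel of $e_{\alpha_i}$. It must be zero. Applying $n_i^{-1}$ and evaluating at $o$, we find that $u_0v_0$ lies in $\fg S$, in $\wh T+S$, or in $\wh T$, according as $j=1$, $2$, or $3$.

The case $j=3$ is a contradiction. If $j=2$, then $\mu=a\alpha_i$ with $2\le a\le m$. As $\mu$ is dominant, $\alpha_i$ belongs to a curve factor, contrary to (2).

Let $j=1$. The module $\fgl(V)$ is multiplicity free, with highest weights $a\theta+a'\theta'$. Here $\theta,\theta'$ are the highest roots of the two factors, $0\le a\le d$, and $a'\in\{0,1\}$; if there is one factor, $a'=0$. For $\mu=a\theta+a'\theta'$ the degree is $s=1-a'$, so $a'=0$. Then $a\ge2$, since $u_0\notin\hat\fg$. But $\pi-a\theta$ is not a weight of $\fg S$, because every simple root of the first factor has coefficient $a\ge2$ in $a\theta$, and $n\ge2$. This completes Step 2.

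\smallskip\noindent\emph{Step 3.}
We now have $\nu_s=\sigma(A(x))$ for a unique $A(x)\in\fg^\perp_s$, which is holomorphic in $x$. Since $\nu_s=O(|y|^2)$ and $s>0$, the element $\exp A(x)$ lies in $\Gamma$. The framing $\varphi\exp A$ has deviation at least $s+1$. For $s>\ttq$ we have $\fgl(V)_s=0$, so the framing no longer changes and every $\nu_s$ vanishes. Thus $\nu=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:span}]
Every long root in $\Delta_+$ is visible, and $p_i\le h$ for all $i$. Apply Propositions \ref{P:symbol} and \ref{P:rigid}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:main}]
Let $k$ be the asserted order, and let $X$ agree with $Z$ to order $k$. As $k\ge\ell$, the manifold $X$ spans $\bP V$.

If $Z$ is not a CHSS, then $k\ge p_i+2$ for all $i$ by \eqref{E:short}. Lemma \ref{L:visible} and Proposition \ref{P:symbol} give a framing of deviation at least $1$, and Proposition \ref{P:rigid} applies.

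If $Z$ is a CHSS, then weight is ordinary degree and $\ttq=\ell$. So the given framing has deviation at least $1$. By \eqref{E:short}, each $i$ satisfies one of the conditions of Proposition \ref{P:rigid}, unless $Z$ is a minimally embedded irreducible CHSS of rank two other than a quadric. Those varieties are rigid at order two by \cite{L2,HY}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:graded}]
A variety that is not a CHSS has a highest root of degree at least two. By Lemma \ref{L:length}, $\ttq\ge\ell+1\ge p_i+2$ for all $i$. If $Z=v_d(\bP^1)\times Z'$, the same inequality for $Z'$ gives $\ttq\ge d+3$. Apply Proposition \ref{P:rigid} with $k=\ttq$.
\end{proof}

\section{Proof of the lower bounds}\label{S:lower}

The following examples complete the proofs of Theorems \ref{T:main} and \ref{T:graded}.

\subsection{Projections}

Let $X$ be the graph obtained from $F$ by replacing the component $w_*$ by zero. It is the projection of the open cell of $Z$ from the lowest weight line. The group $G_-$ preserves that line, so $X$ is homogeneous under a group of projective transformations. By Lemma \ref{L:length}, $X$ agrees with $Z$ to order $\ell-1$ and to graded order $\ttq-1$. It lies in a hyperplane, so it is not an open subset of a translate of $Z$. Hence $\ord(Z)\ge\ell$, and the graded order of rigidity is at least $\ttq$.

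\subsection{Curve factors}

Let $d\ge2$. Any curve spanning $\bP^d$ agrees with $v_d(\bP^1)$ to order $d+2$; this is a variant of the classical Laguerre-Forsyth normalization. Indeed, at a general point its linear system has a basis $t^j+a_jt^{d+1}+b_jt^{d+2}$ modulo $t^{d+3}$, where $0\le j\le d$. Give $a_j$ level $d+1-j$ and $b_j$ level $d+2-j$, and suppose that all coefficients of level less than $s$ vanish. Substitute $t+\alpha t^{s+1}$ for $t$ and multiply by $1+\beta t^s$. Up to terms of higher level, this adds $(\alpha j+\beta)t^{j+s}$ to the $j$-th basis element. So we can remove the coefficients of level $s$, of which there are at most two, and proceed by induction.

It follows that $X_1\times Z'$ agrees with $v_d(\bP^1)\times Z'$ to order $d+2$, for any curve $X_1$ spanning $\bP^d$. These varieties form an infinite dimensional family, whereas the translates of $Z$ form a finite dimensional one. Hence $\ord(Z)\ge d+3$.

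\subsection{The exceptional varieties}

We must show that they are not rigid at order $\ell$.

An $n$-fold whose $d$-th osculating space has the largest possible dimension and fills $\bP V$ agrees with $v_d(\bP^n)$ to order $d$. A hypersurface with nondegenerate second fundamental form agrees with $Q^n$ to order two; this includes $Q^2=\bP^1\times\bP^1$. Both families are infinite dimensional. For $n\ge2$, the flexibility of $\bP^1\times\bP^n$ at order two is proved in \cite{LR1}. This covers (E1) and (E2).

If $\ell=2$ and $Z$ is not a CHSS, let $X$ be the graph of the quadratic part of $F$. This ``parabola'' is discussed for adjoint varieties in \cite[\S1]{LR1}. It is homogeneous under translations of $y$, so it agrees with $Z$ to order two. It has a one-parameter group of projective symmetries that acts on $T_oX$ by nontrivial scalars. The variety $Z$ has none, since no element of a Cartan subalgebra takes the same nonzero value on three roots $\beta$, $\gamma$, $\beta+\gamma$. This covers (E3) and the case $d=0$ of (E4).

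Finally, consider (E4) with $d\ge1$. In type $A_r$, let $Y=\bP^r\times\bP^r$ with the line bundle $\cO(d,1)$, and let $b$ be a bilinear form of rank at least two. In type $C_r$, let $Y$ be the variety of flags of subspaces of dimensions one and two in $\bC^{2r}$, with the line bundle of weight $d\pi_1+\pi_2$. In this case let $b$ be a skew form of rank at least four, evaluated on the two-dimensional subspace.

In both cases $X_b=\{b=0\}\subset Y$ is a reduced irreducible divisor. It is embedded by the restricted linear system $W_b$, whose dimension does not depend on $b$. For nondegenerate $b$ we obtain $Z$. For $b$ of the least rank allowed, $X_b$ is singular; here we use $r\ge2$ in type $A$ and $r\ge3$ in type $C$. It suffices to show that, in suitable coordinates at a general point of $X_b$, the image of $W_b$ in $\cO/\fm^{\ell+1}$ is independent of $b$. For $Z$ that image has dimension $\dim V$, so this identifies $W_b$ with $V^*$ compatibly with $\ell$-jets.

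\smallskip\noindent\emph{Type $A_r$, where $\ell=d+1$.}
Choose bases in which nearby points of $Y$ are $([1:x:z],[1:y:w])$, with $x,y\in\bC^{r-1}$, and $b=w-z-b'(x,y)$ with $b'$ bilinear. Then $W_b$ is spanned by $\psi$, $\psi y_j$ and $\psi z+\psi b'$, where $\psi$ is a monomial in $(x,z)$ of degree at most $d$. If $\deg\psi<d$, then $\psi b'$ lies in the span of the functions of the second kind. If $\deg\psi=d$, then $\psi b'\in\fm^{d+2}$. So the image does not depend on $b'$.

\smallskip\noindent\emph{Type $C_r$, where $\ell=d+2$.}
Write nearby flags as $\langle x\rangle\subset\langle x,y\rangle$, with $x_1=y_2=1$ and $y_1=0$. Put $p_{jl}=x_jy_l-x_ly_j$. In a suitable basis
\[
 b=p_{1,2r}+p_{2,2r-1}+b',
\]
where $b'$ is a combination of the $p_{jl}$ with $3\le j<l\le2r-2$. On $X_b$ we eliminate $y_{2r}=-p_{2,2r-1}-b'$. The space $W_b$ is spanned by the functions $\psi p_{jl}$, where $\psi$ is a monomial in $x_2,\dots,x_{2r}$ of degree at most $d$. Those with $j<l<2r$ span a space $W'$ that is independent of $b'$ and contains every $\psi b'$. The remaining generators $\psi p_{j,2r}$ depend on $b'$ only through the term $-\psi x_jb'$. This term lies in $W'$ if $\deg(\psi x_j)\le d$, and in $\fm^{d+3}$ otherwise. Again the image does not depend on $b'$. \qed

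\end{document}
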